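\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\les}{\lesssim}
\newcommand{\dd}{\,d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Sharp Comparison Criteria for Scattering]{Sharp Comparison Criteria for the Scattering of Large Solutions to the Semilinear Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beceanu and Soffer proved that initial data dominated by the singular soliton give global solutions of $u_{tt}-\Delta u=\pm|u|^Nu$ on $\R^{3+1}$ when $N>2$. We find the optimal constant in their hypothesis, show that it is larger than one, and prove scattering up to and including that constant, with no symmetry or energy assumption. We also show that strict domination by any almost everywhere finite supersolution implies scattering. For focusing solutions with nonnegative linear part this condition is necessary too, and a single amplitude separates scattering from finite time blow-up.
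\end{abstract}

\maketitle

\section{Introduction}

This paper contains two sharp criteria for the global existence and scattering of large solutions to the semilinear wave equation on $\R^{3+1}$
\begin{equation}\label{nlw}
u_{tt}-\Delta u=\pm|u|^Nu,\quad u(0)=u_0,\quad u_t(0)=u_1.
\end{equation}
Both apply to every real $N>2$, hence to all energy-supercritical powers $N>4$, and to the focusing $(+)$ as well as the defocusing $(-)$ sign. They improve the main theorem proved for this equation by Beceanu and Soffer \cite{BS}. Like that theorem, they rely on the positivity of the fundamental solution.

Solutions are real-valued. We consider them for $t\ge0$ and extend them by zero to $t<0$; the same convention applies to the free wave $u_{lin}$ with data $(u_0,u_1)$. A \emph{mild solution} satisfies, almost everywhere,
\begin{equation}\label{mild}
u=u_{lin}\pm K(|u|^Nu),\qquad KF(x,t):=\frac1{4\pi}\int_{\R^3}F(x-y,t-|y|)\frac{dy}{|y|}.
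\end{equation}
The critical space is $\HH=\dot H^{s_c}\times\dot H^{s_c-1}$, with $s_c=3/2-2/N$. Data in $\HH$ have a unique maximal \emph{strong solution}, that is, a mild solution on some interval $[0,T_+)$ which lies in $L^{2N}(\R^3\times[0,T])$ for all $T<T_+$. We say that it \emph{scatters} if $T_+=\infty$ and $u\in L^{2N}(\R^{3+1})$. In that case $(u,u_t)$ is bounded in $\HH$ and is asymptotic in $\HH$ to a free wave. These facts are recalled in Section \ref{sec_tools}.

\subsection{Data above the singular soliton}

Small data in $\HH$ scatter \cite{LS}. For large data and $N\ne4$, there are several results which assume an a priori bound on the critical norm: see \cite{DKM}, \cite{Shen}, \cite{DR}, \cite{DY} for radial solutions and \cite{KV} for the nonradial defocusing equation. Particular families of large global solutions to supercritical equations were constructed in \cite{KS}, \cite{BSout}, and \cite{LOY}. More recently, Dong, Wyatt, and Zhao \cite{DWZ} proved global existence for $N>4$ and nonradial data made of a dispersed part and a short pulse. Their data are large in Sobolev norms but small in the critical Lebesgue norm. In dimensions four and higher, even the real defocusing equation is now known to blow up for suitable supercritical powers \cite{CIP}, \cite{SWZ}.

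The result closest to ours is that of \cite{BS}. It involves the singular stationary solution $Q_N$ of the focusing equation and its regularizations $Q_{N,\alpha}$:
$$
Q_N=C_N|x|^{-2/N},\quad Q_{N,\alpha}=C_N(\alpha+|x|)^{-2/N},\quad C_N=\Big(\frac{2(N-2)}{N^2}\Big)^{1/N}.
$$
Consider data that tend to zero at infinity and satisfy
\begin{equation}\label{cond}
|\Delta u_0|+|\nabla u_1|\le\lambda\,Q_{N,\alpha}^{N+1}.
\end{equation}
For $\lambda=1$ and $\alpha>0$, the theorem in \cite{BS} gives a global solution with $|u|\le Q_{N,\alpha}$, whose critical Besov norm is $O_\alpha(\langle t\rangle^2)$. It gives scattering if, in addition, $N>4$, the data lie in $\HH\cap(\dot H^1\times L^2)$, and either the equation is defocusing or the data are radial.

Let $L$ be the free wave with data $(Q_N,0)$. With $r=|x|$,
\begin{equation}\label{L}
L(x,t)=\frac{C_N}{2r}\Big((t+r)^{1-2/N}-\sgn(t-r)\,|t-r|^{1-2/N}\Big).
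\end{equation}
For any $\alpha\ge0$, condition \eqref{cond} implies $|u_{lin}|\le\lambda L$; see \eqref{rep} below. By \cite[Section 3]{BS}, so does the radial condition $|(ru_0)_r|+r|u_1|\le\lambda(rQ_N)_r$ used there. We take this weaker inequality as the hypothesis.

\begin{theorem}[Main result]\label{thm_sharp}
For each $N>2$ there are constants $\lambda_N>1$ and $C$, depending only on $N$, such that the following hold.

i. If $|u_{lin}|\le\lambda_NL$, then for either sign the Picard iterates of \eqref{mild} converge a.e.~to a global mild solution $u$, and
\begin{equation}\label{bounds}
|u(x,t)|\le C(t+|x|)^{-2/N},\qquad \|u\|_{L^{2N}_{t,x}}\le C\|u_{lin}\|_{L^{2N}_{t,x}}.
\end{equation}

ii. If $|u_{lin}|\le\lambda_NL$ and $(u_0,u_1)\in\HH$, then $u$ is the strong solution, it scatters, and $\|u\|_{L^{2N}_{t,x}}\le C\|(u_0,u_1)\|_\HH$.

iii. If \eqref{cond} holds with $\lambda\le\lambda_N$ and $\alpha\ge0$, then
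$$
\sup_{t\ge0}\|(u(t),u_t(t))\|_{\dot B^{s_c}_{2,\infty}\times\dot B^{s_c-1}_{2,\infty}}\le C.
$$

iv. For every $\lambda>\lambda_N$ and $\alpha\ge0$ there is a radial $u_0\in C_c^\infty(\R^3)$ such that $(u_0,0)$ satisfies \eqref{cond} and the focusing solution blows up in finite time.
\end{theorem}

The data in part ii can be arbitrarily large in $\HH$. To our knowledge, scattering in the nonradial focusing case is new already for $\lambda=1$ and $\alpha>0$. Part iv shows that $\lambda_N$ is the exact limit of the focusing theory. We make no claim of optimality for the defocusing sign.

The constant $\lambda_N$ is determined by an ordinary differential equation.

\begin{proposition}\label{prop_constant}
$\lambda_N$ is the largest $\lambda$ for which the problem
\begin{equation}\label{ode}
(1-s^2)Y''-\frac4NsY'=\frac{2(N-2)}{N^2}(Y^{N+1}-Y),\quad Y(0)=\lambda,\quad Y'(0)=0,
\end{equation}
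has a positive solution on $[0,1)\cup(1,\infty)$ which is continuous at $s=1$ and is $O(s^{-2/N})$ as $s\to\infty$. One has $\lambda_N\to\infty$ as $N\downarrow2$. In the energy-critical case, $\lambda_4$ is the unique $\lambda\in(1,3^{1/4})$ such that
\begin{equation}\label{lambda4}
\int_\lambda^{3^{1/4}}\frac{\sqrt{12}\dd Y}{\sqrt{Y^6-\lambda^6-3(Y^2-\lambda^2)}}=\frac\pi2.
\end{equation}
\end{proposition}

Numerically, $\lambda_4\approx1.1$. The inequality $\lambda_N>1$ has a simple cause. Inside the cone $t>r$ one may replace $Q_N$ by the spatially constant solution $\kappa t^{-2/N}$, where $\kappa^N=2(N+2)/N^2$. On the cone itself this solution is strictly larger than $Q_N$, which leaves room to increase the data.

Self-similar solutions of \eqref{nlw} go back at least to \cite{KW}. Interior and exterior self-similar solutions were joined continuously across the light cone in \cite{KS}. For the heat equation, regular self-similar solutions with data above the singular steady state were found by Souplet and Weissler \cite{SW}.

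\begin{remark}\label{rem_one}
Under \eqref{cond} with $\alpha>0$, we may apply the theorem around every center $x_0$ with $|x_0|=\alpha$, as is done in \cite{BS}. This gives $|u|\les(\alpha+t+|x|)^{-2/N}$. When $\lambda=1$, estimate \eqref{one} below gives in the same way
$$
|u(x,t)|\le C_N\max(\alpha+|x|,\,t)^{-2/N},\qquad\alpha\ge0.
$$
In particular, the focusing Picard iterates with data $(Q_N,0)$ do not converge to $Q_N$. For these data, then, there are two mild solutions with $|u|\le Q_N$, so they must be excluded from the uniqueness statement made for that class in \cite{BS}. We do not use that statement.
\end{remark}

\subsection{Arbitrary supersolutions}

The comparison principle of \cite{BS} accepts any a.e.~finite positive solution as a majorant, but it yields scattering only if the majorant is already known to scatter. Our second result removes this requirement, at the cost of a factor arbitrarily close to one.

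\begin{theorem}[Main result]\label{thm_general}
Let $N>2$ and $(u_0,u_1)\in\HH$. Suppose that there are $\epsilon>0$ and an a.e.~finite Borel function $U\ge0$, vanishing for $t<0$, such that
\begin{equation}\label{super}
U\ge(1+\epsilon)|u_{lin}|+K(U^{N+1})\quad\text{a.e.}
\end{equation}
Then, for either sign, the strong solution of \eqref{nlw} is global, satisfies $|u|\le U$, and scatters.

Conversely, if $u_{lin}\ge0$ and the focusing solution scatters, then such $\epsilon$ and $U$ exist.
\end{theorem}

Nothing is assumed about the boundedness, decay, or symmetry of $U$. For example, $U$ can be any a.e.~finite Newton potential with $-\Delta U\ge U^{N+1}$, however singular. Then all data in $\HH$ with $(1+\epsilon)|u_{lin}|\le\cos(t\sqrt{-\Delta})U$ scatter.

For data in $\HH$, let $\rho(u_0,u_1)$ be the infimum of all $c>0$ such that $U\ge c^{-1}|u_{lin}|+K(U^{N+1})$ has an a.e.~finite solution $U\ge0$. This quantity locates the boundary between scattering and blow-up for positive solutions.

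\begin{corollary}\label{cor_threshold}
For $N>2$, $\rho$ is a continuous norm on $\HH$. Let $u$ be the strong solution of the focusing equation with data in $\HH$ such that $u_{lin}\ge0$.

i. If $\rho(u_0,u_1)<1$, then $u$ scatters.

ii. If $\rho(u_0,u_1)=1$, then $u$ does not scatter. It coincides on $[0,T_+)$ with a global nonnegative mild solution in $L^{N+1}_{loc}(\R^{3+1})$.

iii. If $\rho(u_0,u_1)>1$, then $T_+<\infty$. Moreover, every $[0,\infty]$-valued solution of \eqref{mild} equals $+\infty$ a.e.~inside some forward light cone.
\end{corollary}

The condition $u_{lin}\ge0$ holds, for instance, if $u_0=0$ and $u_1\ge0$. Among such data, the scattering ones form a convex set. On each ray there is exactly one critical amplitude, with scattering below it and finite time blow-up above it. Part ii also shows that $\epsilon=0$ is not allowed in Theorem \ref{thm_general}, for any $N$. We do not determine whether $T_+$ is finite at the critical amplitude.

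Critical amplitudes for \eqref{nlw} were studied numerically in \cite{BCT}. Rigorous descriptions of the threshold are available for $N=4$ below or near the energy of the ground state \cite{KM}, \cite{KNS}, and for $N=2$ within an explicit two-parameter family \cite{DN}. Theorem \ref{thm_general} and Corollary \ref{cor_threshold} are hyperbolic counterparts of results on the heat equation in \cite{NST}, \cite{BC}, and \cite{BCMR}. The convexity of the set of admissible data for integral equations with positive kernel, and the associated norm, appear in \cite{BP} and \cite{KaV}.

In \cite{BCMR}, a weak solution is regularized by composing it with a concave function. This requires Kato's inequality, which fails for the wave operator. We use symmetries instead. For a compactly supported source, the factor $1+\epsilon$ places the solution below all small Lorentz transforms and dilates of one supersolution; this extends the use of translates of $Q_N$ in \cite{BS}. A universal integral bound on supersolutions then becomes a pointwise bound, and Picard iteration improves it to integrable decay. Convexity takes us from compactly supported sources to all of $\HH$.

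Section \ref{sec_not} fixes the notation, and Section \ref{sec_tools} collects the comparison lemmas and the Cauchy theory. Theorem \ref{thm_sharp} and Proposition \ref{prop_constant} are proved in Section \ref{sec_sharp}. Theorem \ref{thm_general} and Corollary \ref{cor_threshold} are proved in Section \ref{sec_general}, which does not depend on Section \ref{sec_sharp}.

\section{Notations}\label{sec_not}

We write $A\les B$ for $A\le CB$, and $A\approx B$ for $A\les B\les A$. Constants may always depend on $N$. We set
$$
p=N+1,\quad a=2/N,\quad b=1-a,\quad f(u)=|u|^Nu.
$$
Thus $0<a,b<1$, $ap=a+2$, $s_c=1/2+b$, and $C_N^N=ab$.

Points of $\R^{3+1}$ are $z=(x,t)$, and the null coordinates are $\xi=t-r$, $\eta=t+r$. A \emph{backward cone} is a set $\{0\le t<T,\ |x-x_0|\le R-t\}$ with $R<\infty$. Lebesgue norms are over $\R^{3+1}$ unless indicated otherwise. Functions are Borel measurable. By Fubini's theorem, $K$ preserves inequalities that hold almost everywhere.

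$P_j$ is the Littlewood--Paley projection to spatial frequencies of size $2^j$, and $\|v\|_{\dot B^s_{2,\infty}}=\sup_j2^{js}\|P_jv\|_{L^2_x}$. With $\delta_yv(x,t)=v(x+y,t)-v(x,t)$, let
$$
[v]_q=\Big(\int_{\R^3}\|\delta_yv\|_{L^q}^2\frac{dy}{|y|^{3+2b}}\Big)^{1/2},\qquad\|v\|_X=\|v\|_{L^{2N}}+[v]_4.
$$
Taking absolute values, or multiplying by a function of $t$ bounded by one, does not increase these quantities.

\section{Comparison lemmas and Cauchy theory}\label{sec_tools}

We begin with two formulas for the linear equation. If $F\ge0$ is radial and vanishes for $t<0$, then d'Alembert's formula gives, as in \cite{John},
\begin{equation}\label{radial}
rKF=\frac14\int_{|\xi|}^\eta\int_{-\eta'}^{\xi}(rF)(\xi',\eta')\dd\xi'\dd\eta'.
\end{equation}
Next, for data as in \eqref{cond},
\begin{equation}\label{rep}
u_{lin}(x,t)=-\frac1{4\pi}\int_{|y|\ge t}\Big(\Delta u_0(x+y)+\frac{t\,y}{|y|^2}\cdot\nabla u_1(x+y)\Big)\frac{dy}{|y|}.
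\end{equation}
This is proved in \cite[Section 3]{BS} for smooth data and extends by mollification. Since $-\Delta Q_N=Q_N^p$, it shows that \eqref{cond} implies $|u_{lin}|\le\lambda L$. It also shows that $Q_N=L+K(\one_{t\ge0}Q_N^p)$ for $t\ge0$.

Following \cite{BS}, for a function $h$ on $\R^{3+1}$ we define
$$
S_0h=0,\qquad S_{n+1}h=|h|+K\big((S_nh)^p\big),\qquad Sh=\lim_{n\to\infty}S_nh.
$$
The sequence increases at every point, so $Sh=|h|+K((Sh)^p)$ with values in $[0,\infty]$. We call $U\ge0$ a \emph{supersolution for $h$} if $U\ge|h|+K(U^p)$ a.e.; by induction, $Sh\le U$ a.e.~for every such $U$.

\begin{lemma}\label{lem_basic}
i. $S_nh$ and $Sh$ are convex in $h$ and increasing in $|h|$. If $|h_k|\uparrow|h|$, then $Sh_k\uparrow Sh$.

ii. $S$ commutes, at every point, with the maps $h\mapsto\mu^ah(\mu\Lambda\,\cdot+z_0)$, where $\mu>0$ and $\Lambda\in SO^+(3,1)$.

iii. If $Sh<\infty$ a.e., then the iterates $v^0=0$, $v^{n+1}=h\pm Kf(v^n)$ satisfy $|v^n|\le Sh$ and converge a.e.~to a solution of $v=h\pm Kf(v)$.

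iv. If $Sh<\infty$ a.e.~and $0<\theta<1$, then $S(\theta h)\le S_n(\theta h)+\theta^{nN}Sh$ a.e.
\end{lemma}

\begin{proof}
Part i follows by induction and monotone convergence. Part ii holds because $K$ is convolution with a Lorentz invariant measure, $K(F(\mu\,\cdot))=\mu^{-2}(KF)(\mu\,\cdot)$, and $ap-2=a$.

For the other parts we use the identity
\begin{equation}\label{diff}
f(v)-f(w)=p(v-w)\int_0^1|sv+(1-s)w|^N\dd s.
\end{equation}
It gives inductively $|v^n|\le S_nh$ and $|v^{n+1}-v^n|\le S_{n+1}h-S_nh$. Part iii follows by dominated convergence; this is the argument of \cite{BS}.

By convexity, $S_n(\theta h)\le\theta S_nh$ and $S(\theta h)\le\theta Sh$. We claim that
$$
S(\theta h)-S_n(\theta h)\le\theta^{nN}(Sh-S_nh).
$$
This is true for $n=0$. If it holds for $n$, then by \eqref{diff}
$$
(S(\theta h))^p-(S_n(\theta h))^p\le\theta^{(n+1)N}\big((Sh)^p-(S_nh)^p\big).
$$
Applying $K$ gives the claim for $n+1$, and part iv follows.
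\end{proof}

The next lemma says that a supersolution either blows up completely or obeys a universal bound. The second half of its proof is the test function method; see \cite{MP}.

\begin{lemma}\label{lem_universal}
Let $U:\R^{3+1}\to[0,\infty]$ vanish for $t<0$ and satisfy $U\ge K(U^p)$ a.e. Then either $U=\infty$ a.e.~inside some forward light cone, or
\begin{equation}\label{universal}
\int_BU^p\dd z\le C\quad\text{for every unit ball }B\subset\R^{3+1},
\end{equation}
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
The operator $K^2$ is convolution with $\frac1{8\pi}\one_{t>|x|}$, the forward fundamental solution of $\Box^2$, where $\Box=\partial_t^2-\Delta$. Since $U\le U^p+\one_{t\ge0}$, for a.e.~$(x,t)$
$$
\frac1{8\pi}\int_{|x-x'|<t-t'}U^p\dd z'=K^2(U^p)\le KU\le U(x,t)+\frac{t^2}2.
$$
If $U^p$ is not locally integrable, this gives the first alternative.

Otherwise $V=K(U^p)$ satisfies $0\le V\le U$, and $\Box V=U^p$ in the sense of distributions on $\R^{3+1}$. Let $\varphi\ge0$ be a translate of a fixed test function, with $\varphi=1$ on $B$. Then $\varphi^{ap}=\varphi^{a+2}\in C^2_c$, and
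$$
\int U^p\varphi^{ap}=\int V\,\Box(\varphi^{a+2})\les\int U\varphi^a\les\Big(\int U^p\varphi^{ap}\Big)^{1/p}.
$$
This proves \eqref{universal}.
\end{proof}

For $h$ vanishing when $t<0$, define
$$
\rho(h)=\inf\{c>0:S(h/c)<\infty\text{ a.e.}\},\qquad
\sigma(h)=\inf\{c>0:S(h/c)\in L^{2N}\}.
$$
The quantity in the introduction is $\rho(u_0,u_1)=\rho(u_{lin})$. By Lemma \ref{lem_basic}.i, $\rho$ and $\sigma$ are Minkowski functionals of symmetric convex sets. They are therefore seminorms with values in $[0,\infty]$, and $\rho\le\sigma$.

\begin{corollary}\label{cor_fatou}
Let $h$ vanish for $t<0$. If $|h_k|\uparrow|h|$ and each $Sh_k$ is finite a.e., then so is $Sh$. In particular, $Sh<\infty$ a.e.~if and only if $\rho(h)\le1$. Also, $\|h\|_{L^p(B)}\les\rho(h)$ for every unit ball $B$.
\end{corollary}

\begin{proof}
The bound \eqref{universal} passes to increasing limits. For the last statement, apply it to $S(h/c)\ge|h|/c$ with $c>\rho(h)$.
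\end{proof}

The rest of this section is standard material, cf.~\cite{LS}. We give the proofs because we need them in the norm $X$, which behaves well under absolute values. The only input is the Strichartz inequality \cite{Str}, \cite{LS}: if $F$ vanishes for $t<0$ and $v=v_{lin}+KF$, then
\begin{equation}\label{str}
\|v\|_{L^4}+\sup_{t\ge0}\|(v,v_t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}\les\|(v_0,v_1)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|F\|_{L^{4/3}}.
\end{equation}

\begin{lemma}\label{lem_X}
Let $(v_0,v_1)\in\HH$, and let $F\in L^{2N/p}$ vanish for $t<0$, with $[F]_{4/3}<\infty$. Then $v=v_{lin}+KF$ satisfies
\begin{equation}\label{X}
\|v\|_X+\sup_{t\ge0}\|(v,v_t)\|_\HH\les\|(v_0,v_1)\|_\HH+[F]_{4/3}.
\end{equation}
The pair $(v,v_t)$ is continuous in $\HH$ and asymptotic in $\HH$ to a free wave. Moreover, for every $h$ vanishing when $t<0$,
\begin{equation}\label{small}
[f(h)]_{4/3}\les\|h\|_{L^{2N}}^N[h]_4,\qquad\rho(h)\le\sigma(h)\les\|h\|_X.
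\end{equation}
\end{lemma}

\begin{proof}
To bound $[v]_4$, apply \eqref{str} to $\delta_yv$, square, and integrate in $y$, using Plancherel's theorem for the data.

Next apply \eqref{str} to $P_jv$, and call the right side $A_j$. Bernstein's inequality gives $\|P_jv\|_{L^\infty}\les2^jA_j$. Interpolating with $L^4$, we get $\|P_jv\|_{L^{2N}}\les2^{jb}A_j$. The kernel $\psi_j$ of $P_j$ has mean zero and $\sum_j2^{2jb}|\psi_j(y)|\les|y|^{-3-2b}$. Hence
$$
\sum_j2^{2jb}\|P_jF\|_{L^{4/3}}^2\les\sum_j2^{2jb}\int|\psi_j(y)|\,\|\delta_yF\|_{L^{4/3}}^2\dd y\les[F]_{4/3}^2.
$$
Summing in $j$ with the Littlewood--Paley inequality proves \eqref{X}. By dominated convergence, $[\one_I(t)F]_{4/3}\to0$ when the interval $I$ shrinks to a point or moves to infinity. This gives the continuity and the asymptotic free wave.

The first bound in \eqref{small} follows from \eqref{diff} and H\"older's inequality. Together with \eqref{X}, it gives $\|S_{n+1}h\|_X\le\|h\|_X+C\|S_nh\|_X^p$. Thus $Sh\in L^{2N}$ when $\|h\|_X$ is small enough, which is the second bound.
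\end{proof}

\begin{lemma}\label{lem_cauchy}
Let $(u_0,u_1)\in\HH$.

i. On a backward cone $D$ there is at most one mild solution in $L^{2N}(D)$. If the sign is focusing and $u_{lin}\ge0$ on $D$, then any such solution equals $Su_{lin}$ a.e.~on $D$.

ii. There is a unique maximal strong solution, and $(u,u_t)\in C([0,T_+);\HH)$. If $u\in L^{2N}(\R^3\times[0,T_+))$, then $T_+=\infty$ and $(u,u_t)$ is bounded in $\HH$ and asymptotic to a free wave.

iii. The data whose solutions scatter form an open subset of $\HH$.
\end{lemma}

\begin{proof}
Suppose that $w,g,V\ge0$ vanish for $t<0$, that $w\in L^4(D)$ and $V\in L^2(D)$, and that $w\le g+K(Vw)$ on $D$. Divide the time axis into $O(1+\|V\|_{L^2(D)}^2)$ consecutive intervals on which the $L^2$ norm of $V$ is small. Let $w_j$ be the $L^4$ norm of $w$ on the $j$-th piece of $D$. By \eqref{str}, $w_j\le\|g\|_{L^4(D)}+\frac12\sum_{i\le j}w_i$. Therefore
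\begin{equation}\label{gronwall}
\|w\|_{L^4(D)}\le C(\|V\|_{L^2(D)})\,\|g\|_{L^4(D)}.
\end{equation}

Since $L^{2N}(D)\subset L^4(D)$, we may apply \eqref{gronwall} with $g=0$ to the difference of two solutions. This gives uniqueness. In the focusing case with $u_{lin}\ge0$, the negative part of $u$ satisfies $u_-\le K(|u|^Nu_-)$, so it vanishes. Then $Su_{lin}\le u$ on $D$, and equality follows from uniqueness. This proves i.

Since $\|\one_{t<T}u_{lin}\|_X\to0$ as $T\to0$, local existence follows from \eqref{small} and Lemma \ref{lem_basic}.iii. Suppose that $\|\one_{t<T}u\|_{L^{2N}}\le M$, with $T\le\infty$. Apply \eqref{gronwall} with $w=|\delta_yu|$, $g=|\delta_yu_{lin}|$, and $V=p|u|^N+p|u(\cdot+y)|^N$, and let $D$ exhaust $\R^3\times[0,T)$. We obtain
\begin{equation}\label{persist}
[\one_{t<T}u]_4\le C(M)\|(u_0,u_1)\|_\HH.
\end{equation}
So Lemma \ref{lem_X} applies to $F=\pm\one_{t<T}f(u)$. If $T<\infty$, then $(u,u_t)$ has a limit in $\HH$ at $T$, and $u$ can be continued. This proves ii.

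Let $u$ scatter and put $M=\|u\|_{L^{2N}}+1$. Let $\tilde u$ have data within $\delta\le1$ of those of $u$, and suppose that $\|\one_{t<T}\tilde u\|_{L^{2N}}\le M$. By \eqref{persist}, both solutions have $X$ norm at most some $M'\ge1$ on $[0,T)$, with $M'$ independent of $T$ and $\delta$. On an interval $I\subset[0,T)$ where both $L^{2N}$ norms are at most $\epsilon\le1$, \eqref{diff} and H\"older's inequality give
$$
[\one_I(f(\tilde u)-f(u))]_{4/3}\les\epsilon^{N-1}M'\,\|\one_I(\tilde u-u)\|_X.
$$
Choose $\epsilon$ small and subdivide as above, using \eqref{X}. We find that $\|\one_{t<T}(\tilde u-u)\|_X\le C\delta$, with $C$ independent of $T$. For small $\delta$, a continuity argument and part ii show that $\tilde u$ scatters.
\end{proof}

\section{Large solutions above the singular soliton}\label{sec_sharp}

We define
$$
\lambda_N=1/\rho(L).
$$
By Corollary \ref{cor_fatou}, $\lambda_N<\infty$, and for $\lambda>0$ the function $S(\lambda L)$ is finite a.e.~exactly when $\lambda\le\lambda_N$. By Lemma \ref{lem_basic}.ii, $S(\lambda L)$ is radial and homogeneous of degree $-a$. We first rewrite its equation in one variable. Put
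$$
\nu=\xi/\eta\in[-1,1),\qquad\zeta=\sgn(\nu)|\nu|^b\in[-1,1).
$$
We say that $U$ has \emph{profile} $W$ if $rU=\eta^bW$, where $W$ is regarded as a function of either $\nu$ or $\zeta$. Equivalently, $U=2\eta^{-a}W/(1-\nu)$. By \eqref{L}, the profile of $L$ is $C_N(1-\zeta)/2$. Since $1-\zeta\approx1-\nu$, we have $L\approx\eta^{-a}$.

If $rF=4\eta^{b-2}G(\nu)$ with $G\ge0$, then \eqref{radial} shows that $KF$ has profile
\begin{equation}\label{kernel}
\int_{|\nu|}^1s^{b-1}\int_{-1}^{\nu/s}G(\nu')\dd\nu'\dd s=\int_{-1}^1k(\nu,\nu')G(\nu')\dd\nu',
\end{equation}
where
$$
b\,k(\nu,\nu')=\begin{cases}
(1-|\nu/\nu'|^b)\one_{\nu'<\nu},&\nu\le0,\\
1-\nu^b,&\nu>0,\ \nu'\le\nu,\\
\nu^b\big((\nu')^{-b}-1\big),&0<\nu<\nu'.
\end{cases}
$$
Inspecting the three cases, we see that
\begin{equation}\label{kbound}
b\,k(\nu,\nu')\le1-|\nu|^b,\qquad b\,k(\nu,\nu')\le\min(1-\nu,1-\nu').
\end{equation}
For $F=U^p$ one has $G=2^{N-2}(1-\nu)^{-N}W^p$. So the equation $U=\lambda L+K(U^p)$ becomes
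\begin{equation}\label{profile}
W=\frac{\lambda C_N}2(1-\zeta)+2^{N-2}\int_{-1}^1k(\nu,\nu')(1-\nu')^{-N}W^p\dd\nu'.
\end{equation}
Let $m(\zeta)=2^{N-2}b^{-2}|\zeta|^{1/b-2}(1-\nu)^{-N}$, which is integrable near $\zeta=0$. In the variable $\zeta$, equation \eqref{profile} splits into an exterior and an interior equation:
\begin{align}
W(\zeta)&=\frac{\lambda C_N}2(1-\zeta)+\int_{-1}^\zeta(\zeta-\zeta')\,mW^p\dd\zeta',&&-1\le\zeta\le0,\label{ext}\\
W(\zeta)&=W(0)(1-\zeta)+\int_0^1\mathcal G(\zeta,\zeta')\,mW^p\dd\zeta',&&0\le\zeta<1.\label{int}
\end{align}
Here $\mathcal G(\zeta,\zeta')=\min(\zeta,\zeta')(1-\max(\zeta,\zeta'))$ is the Dirichlet Green function of $(0,1)$.

Suppose that a solution $W\ge0$ is finite at one point of $(0,1)$. Then $W(0)<\infty$ and $\int_0^1\zeta(1-\zeta)mW^p\dd\zeta<\infty$. By dominated convergence, $W$ is continuous on $[-1,1]$, and
\begin{equation}\label{Wode}
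\begin{gathered}
W_{\zeta\zeta}=-\sgn(\zeta)\,mW^p\quad\text{for }0<|\zeta|<1,\\
W(-1)=\lambda C_N,\qquad W_\zeta(-1)=-\lambda C_N/2,\qquad W(1)=0.
\end{gathered}
\end{equation}
Conversely, a nonnegative solution of \eqref{Wode} which is continuous on $[-1,1]$ satisfies \eqref{ext} and \eqref{int}. Since $r\Box U=4\partial_\xi\partial_\eta(rU)$, the differential equation in \eqref{Wode} is just $\Box U=U^p$ away from the light cone and the axis.

\begin{lemma}\label{lem_above}
One has $\lambda_N>1$, and
\begin{equation}\label{one}
SL\le C_N\max(r,t)^{-a}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\kappa t^{-a}$, with $\kappa^N=a(1+a)$, solves $\Box U=U^p$. Its profile $W_*$ is continuous on $[0,1]$, with $W_*(0)=2^{-b}\kappa$ and $W_*(1)=0$, so it solves \eqref{int}. For $0<\theta\le1$, the function $\theta W_*$ therefore satisfies \eqref{int} with $\ge$ in place of $=$.

For $\lambda=1$, equation \eqref{ext} is solved by the profile $C_N((1-\nu)/2)^b$ of $Q_N$. Its value at $0$ is $2^{-b}C_N$, which is less than $W_*(0)$ because $C_N^N=a(1-a)$. Now \eqref{ext} is a Volterra equation with $m\in L^1(-1,0)$. By continuous dependence, for all $\lambda$ close to $1$ it has a continuous positive solution on $[-1,0]$, with $W(0)=\theta W_*(0)$ for some $\theta<1$. Extending $W$ by $\theta W_*$ on $[0,1)$ gives a finite supersolution for $\lambda L$. Hence $\lambda_N>1$. For $\lambda=1$, this supersolution is the right side of \eqref{one}.
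\end{proof}

We next show that $S(\lambda L)$ has no singularity on the axis, even for $\lambda=\lambda_N$. Deducing the regularity of an extremal solution from its stability is a classical idea \cite{CR}. We use the following case of a theorem of Farina \cite[Theorem 1]{Far}: if $p>1$, $\Phi\in C^2(\R^3)$ solves $-\Delta\Phi=|\Phi|^{p-1}\Phi$, and
\begin{equation}\label{stable3}
\int_{\R^3}|\nabla\varphi|^2\ge p\int_{\R^3}|\Phi|^{p-1}\varphi^2\quad\text{for all }\varphi\in C^1_c(\R^3),
\end{equation}
then $\Phi=0$.

\begin{lemma}\label{lem_extremal}
One has $S(\lambda_NL)\approx\eta^{-a}$.
\end{lemma}

\begin{proof}
The lower bound holds because $L\approx\eta^{-a}$. Let $W$ be the profile of $S(\lambda_NL)$. It is continuous, so it suffices to show that $W\les1-\zeta$ on $[0,1)$. On this interval we use the variable $\tau=1-\zeta\in(0,1]$. Write $m=\tau^{-N}\tilde m(\tau)$, where $\tilde m$ is integrable on $(0,1)$ and is continuous and positive on $[0,1)$.

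Since $W$ is concave and vanishes at $\tau=0$, the function $W/\tau$ is nonincreasing. Assume for contradiction that $W/\tau\to\infty$ as $\tau\to0$. For $c>0$, let $\phi_c$ solve
\begin{equation}\label{shoot}
\phi_c(\tau)=c-\int_0^\tau\Big(1-\frac{\tau'}\tau\Big)\tau'\,\tilde m(\tau')\max(\phi_c(\tau'),0)^p\dd\tau'.
\end{equation}
Because $\phi_c\le c$, this Volterra equation has a unique solution in $C[0,1]$, which depends continuously on $c$. Put $W_c=\tau\phi_c\in C^1[0,1]$. Where it is nonnegative, $W_c$ solves the same equation $W_{\tau\tau}=-mW^p$ as $W$. Let
$$
E=\{c>0:0<W_c<W\text{ for }0<\tau\le1\}.
$$
The set $E$ contains all small $c$. It is open, because $W/\tau\to\infty$.

Let $c>0$ lie in the closure of $E$, so that $0\le W_c\le W$. By concavity, $W_c>0$ for $0<\tau<1$. If $W_c=W$ at an interior point, then the graphs are tangent there, and $W_c\equiv W$ by uniqueness for the differential equation. If $W_c=W$ at $\tau=1$, then $W_c$ solves \eqref{int} with the same boundary value, and $W_c\equiv W$ by the minimality of $S(\lambda_NL)$. Both conclusions contradict $W/\tau\to\infty$. Thus $Z=W-W_c>0$ for $0<\tau\le1$.

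By convexity, $-Z_{\tau\tau}\ge pmW_c^NZ$. Multiply by $\psi^2/Z$, where $\psi\in C_c^\infty(0,1)$, and integrate by parts. This gives
\begin{equation}\label{stable}
\int_0^1\psi_\tau^2\dd\tau\ge p\int_0^1mW_c^N\psi^2\dd\tau=p\int_0^1\tilde m\,\phi_c^N\psi^2\dd\tau.
\end{equation}
By Fatou's lemma, \eqref{stable} extends to $\psi\in H^1_0(0,1)$. If $W_c$ vanished at $\tau=1$, we could take $\psi=W_c$. Since then $\int mW_c^{p+1}=\int(\partial_\tau W_c)^2>0$, we would get $1\ge p$. Hence $c\in E$. So $E$ is also closed in $(0,\infty)$, which means that $E=(0,\infty)$ and \eqref{stable} holds for every $c$.

Finally let $\ell^2=\tilde m(0)c^N$ and $\Phi_c(R)=c^{-1}\phi_c(R/\ell)\in(0,1]$. By \eqref{shoot} and Gronwall's inequality, as $c\to\infty$ the functions $\Phi_c$ converge locally uniformly to a solution $\Phi\ge0$ of
$$
\Phi(R)=1-\int_0^R\Big(1-\frac{R'}R\Big)R'\,\Phi(R')^p\dd R'.
$$
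Thus $\Phi(|x|)$ is a $C^2$ solution of $-\Delta\Phi=\Phi^p$ on $\R^3$ with $\Phi(0)=1$. Passing to the limit in \eqref{stable}, we get $\int_0^\infty\psi_R^2\ge p\int_0^\infty\Phi^N\psi^2$ for all $\psi\in C^1_c[0,\infty)$ with $\psi(0)=0$. Take $\psi(R)=R\varphi(R\omega)$, for which $\int\psi_R^2\dd R=\int\varphi_R^2R^2\dd R$, and integrate over $\omega\in\mathbb S^2$. This gives \eqref{stable3} and contradicts Farina's theorem.
\end{proof}

The function $\eta^{-a}$ just fails to be in $L^{2N}$, so Lemma \ref{lem_extremal} does not give scattering by itself. What gives scattering is a linear estimate for the wave equation with the potential $(S(\lambda_NL))^N$.

\begin{lemma}\label{lem_linear}
Let $U=S(\lambda_NL)$ and $Tg=K(U^Ng)$. There is $\theta<1$ such that $\|T^n\|_{L^{2N}\to L^{2N}}\les\theta^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
We work on $t\ge0$ and use Schur's test. Since $L\approx U$, there is $\theta\in(0,1)$ such that $TU=U-\lambda_NL\le\theta U$. Hence
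\begin{equation}\label{schur1}
T^n(\eta^{-a})\les\theta^n\eta^{-a}.
\end{equation}
We claim that the adjoint satisfies
\begin{equation}\label{schur2}
(T^*)^n(\eta^{a-4})\les\theta^n\eta^{a-4}\quad\text{a.e.}
\end{equation}

Since $U^N$ is radial and homogeneous of degree $-2$, the operators $T$ and $T^*$ commute with rotations and dilations. For $\phi=\phi(\nu)\ge0$ we can therefore write
$$
T(\eta^{-a}\phi)=\eta^{-a}\,\mathcal T\phi(\nu),\qquad(T^*)^n(\eta^{a-4})=\eta^{a-4}\psi_n(\nu).
$$
Let $\|\phi\|_*=\int_{-1}^1\phi\,(1-\nu)^2\dd\nu$. From $U^N\les\eta^{-2}$, \eqref{kernel}, and \eqref{kbound},
$$
\mathcal T\phi(\nu)\les\int_{-1}^1k(\nu,\nu')\frac{1-\nu'}{1-\nu}\phi(\nu')\dd\nu'\les\int_{-1}^1\frac{\phi(\nu')(1-\nu')^2}{\max(1-\nu,1-\nu')}\dd\nu'.
$$
This gives first $\mathcal T\phi\les\|\phi\|_*/(1-\nu)$, and then $\mathcal T^2\phi\les\|\phi\|_*$. Using \eqref{schur1} for the remaining powers, we obtain
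\begin{equation}\label{L1}
\|\mathcal T^n\phi\|_*\les\theta^n\|\phi\|_*\quad\text{for all }n\ge0.
\end{equation}

Let $A_j=\{t\ge0,\ 2^j\le\eta<2^{j+1}\}$. By scaling, $\int_{A_i}\eta^{a-4}\,T^n(\one_{A_j}\eta^{-a}\phi)\dd z$ depends only on $i-j$. Summing over $j$ with $i=0$, or over $i$ with $j=0$, thus gives the same result:
$$
\int_{A_0}\eta^{-4}\,\mathcal T^n\phi\dd z=\int_{A_0}\eta^{-4}\,\phi\,\psi_n\dd z.
$$
For radial integrands, $dz=\frac\pi2\eta^3(1-\nu)^2\dd\eta\dd\nu$. So the last identity reads $\|\mathcal T^n\phi\|_*=\|\phi\psi_n\|_*$. As $\phi\ge0$ is arbitrary, \eqref{L1} implies \eqref{schur2}.

Let $q=2N$, so that $a(q-1)=4-a$. For $g\ge0$, H\"older's inequality and \eqref{schur1} give
$$
(T^ng)^q\le\big(T^n(\eta^{-a})\big)^{q-1}\,T^n(\eta^{4-a}g^q)\les\theta^{n(q-1)}\eta^{a-4}\,T^n(\eta^{4-a}g^q).
$$
Integrating and using \eqref{schur2}, we get $\|T^ng\|_{L^q}^q\les\theta^{nq}\|g\|_{L^q}^q$.
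\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
\emph{Parts i and ii.} Let $U$ and $T$ be as in Lemma \ref{lem_linear}. The hypothesis gives $Su_{lin}\le U$. By Lemmas \ref{lem_basic}.iii and \ref{lem_extremal}, the Picard iterates $v^n$ converge to a mild solution $u$, and
$$
|v^n|,\ |u|\le Su_{lin}\les\eta^{-a}.
$$
Also $S_{n+1}u_{lin}\le|u_{lin}|+T(S_nu_{lin})$, so $|u|\le\sum_{n\ge0}T^n|u_{lin}|$. Lemma \ref{lem_linear} now gives the second bound in \eqref{bounds}. If the data are in $\HH$, then $\|u_{lin}\|_{L^{2N}}\les\|(u_0,u_1)\|_\HH$ by \eqref{X}, and part ii follows from Lemma \ref{lem_cauchy}.

\emph{Part iii.} We use two estimates on $\R^3$. First, since $|x|^{-2-a}\in L^1+L^2$, Young's inequality and scaling give
\begin{equation}\label{low}
\|P_jg\|_{L^2_x}\les2^{j(2-s_c)}\quad\text{whenever }|g|\le|x|^{-2-a}.
\end{equation}
In particular, the data are bounded in $\mathcal B=\dot B^{s_c}_{2,\infty}\times\dot B^{s_c-1}_{2,\infty}$. Second, if $v$ is bounded and tends to zero at infinity, then we have the Moser inequality
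\begin{equation}\label{moser}
\|f(v)\|_{\dot B^{s_c}_{2,\infty}}\les\|v\|_{L^\infty_x}^N\|v\|_{\dot B^{s_c}_{2,\infty}}.
\end{equation}
Indeed, as $0<s_c<2$, this Besov norm is equivalent to $\sup_y|y|^{-s_c}\|\delta_y^2v\|_{L^2_x}$. Taylor's formula gives
$$
\|\delta_y^2f(v)\|_{L^2_x}\les\|v\|_{L^\infty_x}^N\|\delta_y^2v\|_{L^2_x}+\|v\|_{L^\infty_x}^{N-1}\|\delta_yv\|_{L^4_x}^2.
$$
Interpolating each $P_jv$ between $L^2_x$ and $L^\infty_x$ and summing in $j$ gives $\|\delta_yv\|_{L^4_x}^2\les|y|^{s_c}\|v\|_{L^\infty_x}\|v\|_{\dot B^{s_c}_{2,\infty}}$, and \eqref{moser} follows.

Let $M_n=\sup_t\|(v^n,v^n_t)\|_{\mathcal B}$, so that $M_0=0$. Since $|v^n|\les(t+|x|)^{-a}$, estimates \eqref{low} and \eqref{moser} yield
\begin{equation}\label{duhamel}
2^{j(s_c-1)}\int_0^\infty\|P_jf(v^n)\|_{L^2_x}\dd t\les\int_0^\infty\min\Big(2^j,\frac{M_n}{2^jt^2}\Big)\dd t=2M_n^{1/2}.
\end{equation}
By Duhamel's formula, $M_{n+1}\les1+M_n^{1/2}$. Hence the $M_n$ are bounded by a constant depending only on $N$. By dominated convergence and Fatou's lemma, the left side of \eqref{duhamel} remains bounded with $u$ in place of $v^n$. Duhamel's formula for $u$ then proves iii.

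\emph{Part iv.} We may assume that $\alpha>0$. Fix $\lambda'\in(\lambda_N,\lambda)$ and radial cutoffs $\chi_k\in C_c^\infty(\R^3\setminus\{0\})$ with $0\le\chi_k\uparrow1$. Let $w_k=\lambda'(-\Delta)^{-1}(\chi_kQ_N^p)$, and let $h_k$ be the free wave with data $(w_k,0)$. By \eqref{rep}, $0\le h_k\uparrow\lambda'L$. Since $\lambda'>\lambda_N$, Corollary \ref{cor_fatou} provides a $k$ such that $Sh_k=\infty$ on a set of positive measure in some backward cone $D$.

For large $r$, the function $w_k$ is a constant multiple of $1/r$. Put $u_0=\chi(x/R)w_k$, where $\chi\in C_c^\infty$ is radial and equals one near the origin. For large $R$, we have $u_0=w_k$ on the base of $D$. On the annulus $r\approx R$ we have $|\Delta u_0|\le C_kR^{-3}\le\lambda'Q_N^p$, because $2+a<3$. So $|\Delta u_0|\le\lambda'Q_N^p$ everywhere. As $\Delta u_0$ vanishes near the origin, $|\Delta u_0|\le\lambda Q_{N,\alpha'}^p$ for some small $\alpha'>0$.

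If the focusing solution with data $(u_0,0)$ were global, it would lie in $L^{2N}(D)$ and equal $Sh_k$ there, by Lemma \ref{lem_cauchy}.i. This is impossible, so it blows up in finite time. Replacing $u_0$ by $\mu^au_0(\mu x)$ with $\mu=\alpha'/\alpha$ turns $\alpha'$ into $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_constant}]
Substitute $U=Q_NY(s)$ with $s=t/r$. The equation $\Box U=U^p$ with data $(\lambda Q_N,0)$ becomes \eqref{ode}. The profile of $U$ is $C_N((1-\nu)/2)^bY$, and $1-\nu=2/(1+s)$. So the condition $Y=O(s^{-a})$ means that $W=O(1-\nu)$. A solution $Y$ as in the statement thus gives a continuous solution of \eqref{Wode}, which forces $\lambda\le\lambda_N$. For $\lambda=\lambda_N$, such a solution exists by Lemma \ref{lem_extremal}.

Now let $2<N\le3$ and $\omega(\nu)=\one_{\nu\le0}+(1-|\nu|^b)/b$. Then $(1-\zeta)/2\le\omega$, and $k(\nu,\nu')\le\omega(\nu)$ by \eqref{kbound}. Since $\omega\le\one_{\nu\le0}+\ln(1/|\nu|)$, the integral $\int_{-1}^1(1-\nu)^{-N}\omega^p\dd\nu$ is bounded uniformly in $N$. Hence there is $\epsilon>0$, independent of $N$, such that $W=\epsilon\omega$ is at least the right side of \eqref{profile} whenever $\lambda C_N\le\epsilon/2$. So $\lambda_N\ge\epsilon/(2C_N)$, which tends to infinity as $N\downarrow2$.

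Finally let $N=4$. For $s>1$, the substitution $s=\cosh\vartheta$ turns \eqref{ode} into $Y_{\vartheta\vartheta}=(Y-Y^5)/4$. A solution that tends to zero has $Y_\vartheta^2=Y^2/4-Y^6/12$, so $Y\le3^{1/4}$. The solutions $3^{1/4}(\cosh(\vartheta+\vartheta_0))^{-1/2}$ are $O(s^{-1/2})$ and attain every value in $(0,3^{1/4}]$ at $s=1$. So the admissible values at $s=1$ are exactly those in $(0,3^{1/4}]$.

For $s<1$, the substitution $s=\sin\vartheta$ gives $Y_{\vartheta\vartheta}=(Y^5-Y)/4$ on $0\le\vartheta<\pi/2$. For $\lambda>1$ the solution is increasing. If also $\lambda<3^{1/4}$, it reaches $3^{1/4}$ at the time given by the integral in \eqref{lambda4}. Since $Y^5-Y$ increases for $Y\ge1$, this time decreases strictly and continuously from $\infty$ to $0$ as $\lambda$ runs over $(1,3^{1/4})$. The value $\lambda$ is admissible if and only if this time is at least $\pi/2$, which proves \eqref{lambda4}.
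\end{proof}

\section{Large solutions below an arbitrary supersolution}\label{sec_general}

We show that the seminorms $\rho$ and $\sigma$ agree on free waves with data in $\HH$. The essential case is that of a compactly supported source.

\begin{proposition}\label{prop_compact}
Let $h$ be continuous with compact support in $\{t>0\}$. If $\rho(h)<1$, then $Sh\in L^{2N}$.
\end{proposition}

Let $\mathbb H=\{t^2-|x|^2=1,\ t>0\}$, with its hyperbolic distance $d$, and let $e=(0,1)\in\mathbb H$. We need the fact that small Lorentz transformations move each point of $\mathbb H$ over a ball of fixed radius.

\begin{lemma}\label{lem_lorentz}
For each neighborhood $\mathcal N$ of the identity in $SO^+(3,1)$ there is $\delta>0$ with the following property. If $\omega,\omega'\in\mathbb H$ and $d(\omega,\omega')<\delta$, then $\omega'=\Lambda\omega$ for some $\Lambda\in\mathcal N$.
\end{lemma}

\begin{proof}
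Write $\omega=(\vartheta\sinh s,\cosh s)$ with $\vartheta\in\mathbb S^2$ and $s\ge0$, and likewise for $\omega'$. Let $\Lambda_\omega$ be the boost taking $e$ to $\omega$; it depends continuously on $\omega$. If $s\le2$, then $\Lambda=\Lambda_{\omega'}\Lambda_\omega^{-1}$ works for small $\delta$, by compactness. If $s>2$ and $\delta<1$, the identity
$$
\cosh d(\omega,\omega')=\cosh(s-s')+\tfrac12|\vartheta-\vartheta'|^2\sinh s\sinh s'
$$
gives $|s-s'|<\delta$ and $|\vartheta-\vartheta'|\les\delta$. Let $\Lambda$ be the boost of rapidity $s'-s$ in the direction $\vartheta$, followed by the smallest rotation taking $\vartheta$ to $\vartheta'$. It is within $O(\delta)$ of the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_compact}]
Constants in this proof may depend on $h$. We may assume that $h\ge0$. After a time translation, we may also assume that $h$ is supported in $\Gamma=\{\xi>1\}$. If a function vanishes outside $\Gamma$, then so do its images under $K$ and $S$. Fix $\theta$ with $\rho(h)<\theta<1$, and put $g=h/\theta$.

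\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{step1}
Sg\les(\xi\eta)^{-1/N}\quad\text{on }\Gamma.
\end{equation}
Take $\chi\in C_c^\infty(\Gamma)$ with $\chi\ge0$ and $\chi=1$ on $\supp g$. By \eqref{small}, $\rho(\chi)<\infty$. Since $\rho(g)<1$, the function $H=g+\epsilon\chi$ has $\rho(H)<1$ for small $\epsilon>0$. Hence $SH<\infty$ a.e.

On the compact set $\supp g$ we have $H=g+\epsilon$. By uniform continuity, there are $\delta_0\in(0,1)$ and a neighborhood $\mathcal N$ of the identity such that $g(z)\le\mu^aH(\mu\Lambda z)$ for all $z$, whenever $|\mu-1|<\delta_0$ and $\Lambda\in\mathcal N$. By Lemma \ref{lem_basic}, for the same $\mu$ and $\Lambda$ and at every point $z$,
\begin{equation}\label{orbit}
Sg(z)\le\mu^a(SH)(\mu\Lambda z).
\end{equation}

Let $\delta$ be given by Lemma \ref{lem_lorentz}. Fix a small Euclidean ball $B$ around $e$, each of whose points has the form $\mu\omega$ with $|\mu-1|<\delta_0$, $\omega\in\mathbb H$, and $d(\omega,e)<\delta$. Given $z\in\Gamma$, write $z=\ell\Lambda_0e$ with $\ell=(\xi\eta)^{1/2}$ and $\Lambda_0\in SO^+(3,1)$. If $w=\mu\omega\in B$, then $d(\Lambda_0\omega,\Lambda_0e)<\delta$. Therefore $\ell\Lambda_0w=\mu\Lambda z$ for some $\Lambda\in\mathcal N$, and \eqref{orbit} gives
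$$
\ell^aSg(z)\le2U_z(w)\quad\text{for all }w\in B,\qquad\text{where }U_z(w):=\ell^a(SH)(\ell\Lambda_0w).
$$
The function $U_z$ is finite a.e.~and satisfies $U_z\ge K(U_z^p)$. It vanishes outside the forward light cone of the origin, and so for $t<0$. By Lemma \ref{lem_universal}, $\int_BU_z^p\le C$ uniformly in $z$. Thus $\ell^aSg(z)\les1$, which is \eqref{step1}.

\emph{Step 2: the constant in this bound tends to zero.} For radial $F\ge0$ vanishing outside $\Gamma$, formula \eqref{radial} implies that on $\Gamma$
$$
KF\le\frac1{4(\eta-\xi)}\int_\xi^\eta\int_1^\xi\eta'F(\xi',\eta')\dd\xi'\dd\eta'.
$$
Fix $0<\gamma<b/2$, and let $\phi=\one_\Gamma(\xi\eta)^\gamma/\eta$. Integrating, and using $\eta^\gamma-\xi^\gamma\le\eta^{\gamma-1}(\eta-\xi)$, we obtain
\begin{equation}\label{weights}
K(\one_\Gamma\eta^{-3})\le\frac{\one_\Gamma}{4\eta},\qquad K\Big(\frac\phi{\xi\eta}\Big)\le\frac\phi{4\gamma^2}.
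\end{equation}
Since $p>3$ and $\eta>1$ on $\Gamma$, the first bound shows by induction that $S_nh\le A_n/\eta$ for some constants $A_n$. Put $v=Sh=S(\theta g)$. By Lemma \ref{lem_basic}.iv and \eqref{step1},
$$
(\xi\eta)^{1/N}v\le A_n\eta^{a-1}+C\theta^{nN}\quad\text{a.e.~on }\Gamma,
$$
with $C$ independent of $n$. Choosing first $n$ and then $R$ large, we arrange that
\begin{equation}\label{step2}
v^N\le\frac{2\gamma^2}{\xi\eta}\quad\text{a.e.~on }\Gamma\cap\{\eta>R\}.
\end{equation}

\emph{Step 3: integrable decay.} By \eqref{step1}, $v$ is bounded. The first bound in \eqref{weights} therefore gives $h+K(\one_{\eta\le R}v^p)\le M\phi$ for some $M$. Since $S_nh\le v$, it follows from \eqref{step2} that
$$
S_{n+1}h\le M\phi+2\gamma^2K\Big(\frac{S_nh}{\xi\eta}\Big).
$$
By induction and the second bound in \eqref{weights}, $S_nh\le2M\phi$ for all $n$. Hence $v\le2M\one_\Gamma\eta^{2\gamma-1}$ a.e. This function is in $L^{2N}(\R^{3+1})$, because $2N(1-2\gamma)>2Na=4$.
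\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
By Proposition \ref{prop_compact} and homogeneity, $\rho(h)=\sigma(h)$ for every continuous $h$ with compact support in $\{t>0\}$. By \eqref{small}, both seminorms are Lipschitz continuous in the norm of $X$.

If $u_0,u_1\in C_c^\infty$, take $\chi_k\in C_c^\infty(0,\infty)$ with $0\le\chi_k\uparrow1$. By finite speed of propagation, $\chi_k(t)u_{lin}$ has compact support. It converges to $u_{lin}$ in $X$ by dominated convergence. Such data are dense in $\HH$, so \eqref{X} shows that
\begin{equation}\label{equal}
\rho(u_{lin})=\sigma(u_{lin})\quad\text{for all }(u_0,u_1)\in\HH.
\end{equation}

Under hypothesis \eqref{super}, $\rho(u_{lin})\le(1+\epsilon)^{-1}$. By \eqref{equal}, $\sigma(u_{lin})<1$, so $Su_{lin}\in L^{2N}$. For either sign, Lemma \ref{lem_basic}.iii provides a global mild solution with $|u|\le Su_{lin}\le U$. It lies in $L^{2N}$, so it is the strong solution and it scatters.

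Conversely, suppose that $u_{lin}\ge0$ and that the focusing solution scatters. By Lemma \ref{lem_cauchy}.iii, the focusing solution $U$ with data $(1+\epsilon)(u_0,u_1)$ scatters for small $\epsilon>0$. By Lemma \ref{lem_cauchy}.i it is nonnegative, so it satisfies \eqref{super} with equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_threshold}]
By \eqref{X} and \eqref{small}, $\rho$ is a continuous seminorm on $\HH$. By the last statement of Corollary \ref{cor_fatou}, it is a norm.

Let $u_{lin}\ge0$. Theorem \ref{thm_general} says that the focusing solution scatters if and only if $\rho(u_0,u_1)<1$. This proves part i and the first assertion of part ii. By Lemma \ref{lem_cauchy}.i, $u=Su_{lin}$ for $t<T_+$.

If $\rho(u_0,u_1)=1$, then $Su_{lin}$ is finite a.e.~by Corollary \ref{cor_fatou}. It is a global mild solution, and it lies in $L^p_{loc}$ by Lemma \ref{lem_universal}.

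If $\rho(u_0,u_1)>1$, then $Su_{lin}$ is infinite on a set of positive measure, so $T_+<\infty$. By Lemma \ref{lem_universal}, it is infinite a.e.~inside some forward light cone. Every $[0,\infty]$-valued solution of \eqref{mild} is at least $Su_{lin}$, so it is infinite there as well.
\end{proof}

\end{document}
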